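\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{natbib}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm, amssymb, amsmath}
\usepackage{titlesec}

\renewcommand{\thesection}{\Roman{section}}
\renewcommand{\thesubsection}{\Alph{subsection}}
\titleformat{\section}{\normalsize\bfseries\centering}{\thesection.}{0.5em}{}
\titleformat{\subsection}{\normalfont\centering}{\thesubsection.}{0.5em}{\itshape}
\titleformat{name=\section, numberless}{\normalsize\centering\scshape}{}{0em}{}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{axiom}{Axiom}

\newcommand{\pstar}{$^{*}$}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\conv}{\operatorname{conv}}

\title{Reservation of Judgment and a Least-Squares Bet}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
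\sloppy
\maketitle

\begin{abstract}
This paper gives a short proof of Kurata and Nakamura's theorem on the aggregation of Bewley preferences under the Pareto{\pstar} principle. We fix one prior for each individual and choose the social prior that fits them best in the sense of weighted least squares. A single explicit bet then shows that the fit is exact, which yields both cases of the theorem at once. The utilitarian form of the social taste is derived along the way, and no aggregation theorem or separation theorem is cited. Least squares also gives a self-contained proof of their common-taste characterization.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

People who entertain several probability laws may be unable to rank two policies. In the model of \citet{bewley2002}, an agent endorses a comparison only when all of her priors support it, so one dissenting prior is enough to make her withhold endorsement. What follows if society must respect such refusals whenever they are unanimous?

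\citet{kn2025} posed this question in the framework of \citet{danan2016}. Their \textbf{\textit{Pareto{\pstar} principle}} can be put as follows:
\begin{quote}
\centering
Society may rank one act weakly above another\\
only if at least one individual does.
\end{quote}
Their main impossibility theorem characterizes this principle when tastes are diverse. The social taste must be a weighted sum of the individual tastes. Moreover, either one individual receives all the weight and society keeps all of her priors, or everyone with positive weight holds the same single prior and society keeps that prior.%
\footnote{For the corresponding impossibility with single priors, see \citet{hylland1979} and \citet{mongin1995}. The underlying phenomenon of spurious unanimity is discussed by \citet{mongin2016}.}

The original proof, which is the only one we know of, has four parts. It imports the weights from the version of \citeauthor{harsanyi1955}'s (\citeyear{harsanyi1955}) theorem due to \citet{demeyer1995}. It uses a separating hyperplane and a family of perturbed acts to show that society keeps the priors of the weighted individuals. It builds a second family of acts to exclude two weighted individuals when one has multiple priors. Finally, it reuses that family for distinct single priors.

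This paper replaces these parts with one direct argument. The weights are read off from the diversity assumption. We then fix a prior $p_i$ for each individual, let $q$ be the social prior with the least weighted squared distance to them, and give individual $i$ a bet in the direction $p_i-q$. \textbf{Each individual finds her bet fair, while under every social prior society loses at least the least-squares error.} Pareto{\pstar} forces this error to be zero, and the theorem follows. Apart from linear algebra, the proof uses only the existence of a minimizer on a compact set and its first-order condition.

The ingredients have precedents. The closest is the two-person bet in \citet{kn2025}, which is placed along the difference of two priors. The nearest-point device goes back at least to \citeauthor{definetti1974}'s (\citeyear{definetti1974}) treatment of quadratic scores (see also \citealp{predd2009}), and the link between betting and the absence of a shared prior is familiar from \citet{billot2000}. Our contribution is to center all the bets at one least-squares social prior, so that a single inequality gives every restriction on beliefs.

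Kurata and Nakamura also characterize a common-taste version of their principle. We prove that theorem too, so that both of their results are covered. Its original proof is already short, and there our only gain is that the argument becomes self-contained.

Section \ref{sec:example} shows the bet in two numerical cases. Section \ref{sec:model} sets out the model, and Section \ref{sec:main} states the theorems and explains the argument. Section \ref{sec:dis} relates it to scoring rules and to other proofs. Complete proofs are in the Appendix.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Illustrative Example}
\label{sec:example}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Take two states and two individuals with weight $1/2$ each. Given an individual prior $p_i$ and a social prior $q$, the bet $b_i$ is the payoff vector $p_i-q$, shifted by a constant so that its mean under $p_i$ is zero.

Suppose first that the individuals disagree, with $p_1=(0.8,0.2)$ and $p_2=(0.2,0.8)$, and that society entertains their average $q=(0.5,0.5)$. The bets are
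\[
b_1=(0.12,\,-0.48)\qquad\text{and}\qquad b_2=(-0.48,\,0.12).
\]
Society loses $0.18$ in both states, which is the average squared distance from $p_i$ to $q$. Now add a small sure bonus to each bet. Each individual has a prior under which she gains, yet society loses for certain, so Pareto{\pstar} fails. With a bonus of $0.06$ and a change of units, the payoffs become $(30,-70)$ and $(-70,30)$. This is the example of \citet{kn2025}.

Suppose next that the individuals agree, with $p_1=p_2=(0.5,0.5)$, but that society gives the first state a probability between $0.1$ and $0.3$. The nearest social prior is $q=(0.3,0.7)$, and the same recipe gives
\[
b_1=b_2=(0.2,\,-0.2).
\]
Under every social prior the expected loss is at least $0.08$, again the average squared distance to $q$. A small bonus produces another violation of Pareto{\pstar}.

In the first case the individuals rely on different priors, and in the second society has discarded theirs. The same formula detects both failures, which is why the proof need not treat them separately.

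%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Model}
\label{sec:model}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The setting is that of \citet{kn2025}. There is a finite set $S$ of at least two \textit{states}, and the \textit{outcomes} form a nonempty convex subset $X$ of a real vector space. \textit{Acts} are the elements of $\mathcal{F}=X^S$. They are mixed state by state, and outcomes are regarded as constant acts. We write $\Delta(S)\subseteq\R^S$ for the probability simplex, $\delta_s$ for the point mass at $s$, and $\one\in\R^S$ for the vector of ones. Inner products and norms are Euclidean.

The individuals are $N=\{1,\ldots,n\}$ with $n\geq2$, society is agent $0$, and $N_0=N\cup\{0\}$. Throughout, every $i\in N_0$ has a \textit{Bewley preference relation} $\succsim_i$. This means that there are a nonconstant affine function $u_i:X\to\R$ and a nonempty compact convex set $P_i\subseteq\Delta(S)$ with
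\[
f\succsim_i g\iff p\cdot(u_i\circ f)\geq p\cdot(u_i\circ g)\quad\text{for every }p\in P_i.
\]
On outcomes, $\succsim_i$ is represented by $u_i$. As usual, $\succ_i$ is strict preference and $\sim_i$ is indifference. A \textit{selection} is a list $(p_1,\ldots,p_n)\in\prod_{i\in N}P_i$.

Each theorem uses one assumption on tastes. Under \textit{c-diversity}, every $i\in N$ has outcomes $x^{i*}\succ_i x_{i*}$ between which all the other individuals are indifferent. Under \textit{c-minimal agreement}, some pair of outcomes satisfies $x^*\succ_i x_*$ for every $i\in N$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preference Aggregation}
\label{sec:main}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Pareto{\pstar}}

We begin with the unrestricted principle and its characterization.

\begin{axiom}[Pareto{\pstar}]
Whenever two acts satisfy $f\not\succsim_i g$ for every $i\in N$, they also satisfy $f\not\succsim_0 g$.
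\end{axiom}

\begin{theorem}[\citealp{kn2025}, Theorem 1]
\label{thm:main}
Assume c-diversity. Pareto{\pstar} holds if and only if $u_0=\sum_{i\in N}\alpha_iu_i+\beta$ for some $\alpha\in\R^n_+\setminus\{\mathbf{0}\}$ and $\beta\in\R$, and at least one of the following is true:
\begin{enumerate}
\item[(a)] for some nonempty $M\subseteq N$ and some $p\in P_0$, the weights vanish outside $M$ and $P_i=\{p\}$ for every $i\in M$;
\item[(b)] for some $i^*\in N$, the weights vanish outside $\{i^*\}$ and $P_{i^*}\subseteq P_0$.
\end{enumerate}
\end{theorem}

Although the statement has two cases, together they express one condition:
\begin{equation}
\label{eq:one}
\text{for every selection, some $q\in P_0$ satisfies $p_i=q$ whenever $\alpha_i>0$.}
\end{equation}
Indeed, each of (a) and (b) implies \eqref{eq:one}. Conversely, assume \eqref{eq:one} and let $M=\{i\in N\mid\alpha_i>0\}$. If $M=\{i^*\}$, then \eqref{eq:one} says that $P_{i^*}\subseteq P_0$, which is (b). If $M$ has two or more members, then for distinct $i,j\in M$, every element of $P_i$ equals every element of $P_j$ and lies in $P_0$. This is (a).

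The intuition for \eqref{eq:one} is as follows. Diversity lets us pay each individual separately in each state, and a unit paid to $i$ is worth some amount $\alpha_i$ to society. Up to a common scale, we can therefore hand out any bets we like. Condition \eqref{eq:one} says that
\[
\min_{q\in P_0}\ \sum_{i\in N}\alpha_i\|q-p_i\|^2=0
\]
for every selection. The bets of Section \ref{sec:example} turn this minimum into a social loss, so it cannot be positive.

\subsection{Common-Taste Pareto{\pstar}}

Two acts $f$ and $g$ have \textit{no taste disagreement} if all individuals rank the outcomes in $\conv(f(S)\cup g(S))$ in the same way, where $\conv$ denotes the convex hull. The weaker principle applies only to such pairs.

\begin{axiom}[Common-Taste Pareto{\pstar}]
Whenever two acts with no taste disagreement satisfy $f\not\succsim_i g$ for every $i\in N$, they also satisfy $f\not\succsim_0 g$.
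\end{axiom}

\begin{theorem}[\citealp{kn2025}, Theorem 2]
\label{thm:common}
Assume c-minimal agreement. Common-Taste Pareto{\pstar} holds if and only if $u_0=\sum_{i\in N}\alpha_iu_i+\beta$ for some $\alpha\in\R^n_+\setminus\{\mathbf{0}\}$ and $\beta\in\R$, and $P_0$ meets $\conv\{p_1,\ldots,p_n\}$ for every selection.
\end{theorem}

Here all individuals must receive the same bet, up to scale. A common bet cannot exploit the differences among their priors, but it can exploit a gap between $P_0$ and their convex hull. This is why the conclusion is weaker than \eqref{eq:one}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Discussion}
\label{sec:dis}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Scoring rules}

Let $B(p,s)=2p(s)-\|p\|^2$ be the quadratic score of \citet{brier1950}. The bet used for Theorem \ref{thm:main} satisfies
\[
2b_i(s)=B(p_i,s)-B(q,s)-\|p_i-q\|^2.
\]
Thus individual $i$ receives the amount by which her forecast outscores $q$, and pays what she expects that amount to be. When $q$ is the weighted mean of the $p_i$, society's sure loss is the known arbitrage available to disagreeing forecasters who all report their average \citep{french1985,chun2011}. Projecting the mean onto $P_0$ lets the same bet also test whether society has kept the individuals' prior.

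\subsection{Related proofs}

For the ordinary Pareto principle, \citet{nakamura2025} simplified the necessity part of the first theorem of \citet{danan2016}. He combines the result of \citet{demeyer1995} with a separation argument for one individual at a time. Tests of that kind compare each $P_i$ with $P_0$, whereas \eqref{eq:one} also compares the individuals' priors with one another.

\citet{kn2026} characterize Pareto{\pstar} for multi-utility preferences over lotteries. They fix one utility function for each individual, as we fix one prior, and apply a cone separation theorem of \citet{klee1955}. To reach Theorem \ref{thm:main} by that route, one would have to translate acts into lotteries, separate the cones, and then factor the resulting identity into tastes and beliefs. Our first-order condition is the elementary fact behind separation theorems, but we use it once, on $P_0$ itself, and obtain the bets by a formula.

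%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section*{APPENDIX}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\renewcommand{\thesubsection}{A.\arabic{subsection}}
\setcounter{subsection}{0}

Let $U(f)=(u_i\circ f)_{i\in N_0}$. A \textit{trade} is a list $d=(d_0,\ldots,d_n)$ of vectors in $\R^S$ of the form $d=t\,(U(g)-U(f))$, where $t>0$ and $f,g\in\mathcal{F}$. For such a trade, $f\not\succsim_i g$ means that $p\cdot d_i>0$ for some $p\in P_i$.

\begin{lemma}
\label{lem:linear}
The trades form a linear space.
\end{lemma}

\begin{proof}
The map $U$ is affine, so $U(\mathcal{F})-U(\mathcal{F})$ is convex, and it is symmetric about zero. Its positive multiples therefore form a convex cone that is closed under negation.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

By Section \ref{sec:main}, we may replace ``(a) or (b)'' with \eqref{eq:one}. Suppose that Pareto{\pstar} holds, and define
\[
\alpha_i=\frac{u_0(x^{i*})-u_0(x_{i*})}{u_i(x^{i*})-u_i(x_{i*})}\qquad(i\in N).
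\]
Changing the constant act $x_{i*}$ to $x^{i*}$ in state $s$ alone gives, after scaling, the trade with $d_i=\delta_s$, $d_0=\alpha_i\delta_s$, and all other entries zero. By Lemma \ref{lem:linear},
\[
T(b)=\Big(\sum_{i\in N}\alpha_ib_i,\ b_1,\ \ldots,\ b_n\Big)
\]
is then a trade for all $b_1,\ldots,b_n\in\R^S$. Next, every trade $d$ and every selection satisfy
\begin{equation}
\label{eq:weak}
p_i\cdot d_i\geq0\ \text{ for all }i\in N\quad\Longrightarrow\quad\max_{p\in P_0}\,p\cdot d_0\geq0.
\end{equation}
To see this, apply Pareto{\pstar} to $d+\varepsilon T(\one,\ldots,\one)$ with $\varepsilon>0$. It gives $\max_{p\in P_0}p\cdot d_0+\varepsilon\sum_i\alpha_i>0$, and we let $\varepsilon\to0$.

\medskip\noindent\textit{Tastes.}
Applying \eqref{eq:weak} to $T(b)$ with $b_i=\one$ and the other $b_j$ zero gives $\alpha_i\geq0$. Let $w=u_0-\sum_i\alpha_iu_i$. For $x,y\in X$, put $b_i=(u_i(y)-u_i(x))\one$. Then
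\[
U(y)-U(x)-T(b)=\big((w(y)-w(x))\one,\ 0,\ \ldots,\ 0\big)
\]
is a trade, so $w(y)\geq w(x)$ by \eqref{eq:weak}. As $x$ and $y$ are arbitrary, $w$ is a constant $\beta$. Since $u_0$ is nonconstant, $\alpha\neq\mathbf{0}$.

\medskip\noindent\textit{Beliefs.}
Fix a selection, and let $q$ minimize $\Phi(p)=\sum_i\alpha_i\|p-p_i\|^2$ over $P_0$. Since $P_0$ is convex, the derivative of $\Phi$ at $q$ in the direction $p-q$ is nonnegative for each $p\in P_0$. That is,
\begin{equation}
\label{eq:foc}
\sum_{i\in N}\alpha_i\,(p_i-q)\cdot(p-q)\leq0\qquad\text{for all }p\in P_0.
\end{equation}
Define the bets by
\[
b_i(s)=(p_i-q)\cdot(\delta_s-p_i),
\]
so that $p\cdot b_i=(p_i-q)\cdot(p-p_i)$ for all $p\in\Delta(S)$. In particular, $p_i\cdot b_i=0$ for every $i\in N$. For $p\in P_0$, writing $p-p_i=(p-q)-(p_i-q)$ and using \eqref{eq:foc}, we get
\[
p\cdot\sum_{i\in N}\alpha_ib_i=\sum_{i\in N}\alpha_i\,(p_i-q)\cdot(p-q)-\Phi(q)\leq-\Phi(q).
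\]
Hence \eqref{eq:weak}, applied to $T(b)$, gives $\Phi(q)\leq0$. So $p_i=q$ whenever $\alpha_i>0$, which is \eqref{eq:one}.

\medskip\noindent\textit{Converse.}
Suppose that $u_0$ has the stated form, \eqref{eq:one} holds, and $f\not\succsim_i g$ for all $i\in N$. Let $d=U(g)-U(f)$. Choose a selection with $p_i\cdot d_i>0$ for all $i\in N$, and take $q\in P_0$ from \eqref{eq:one}. Then $q\cdot d_0=\sum_i\alpha_i\,q\cdot d_i=\sum_i\alpha_i\,p_i\cdot d_i>0$, so $f\not\succsim_0 g$. \qed

\subsection{Proof of Theorem \ref{thm:common}}

Suppose that Common-Taste Pareto{\pstar} holds. If $y\succ_i x$ for all $i\in N$, then every individual's utility increases strictly along the segment from $x$ to $y$. Acts with values in that segment therefore have no taste disagreement.

\medskip\noindent\textit{Tastes.}
This step is the standard least-squares proof of Farkas' lemma. Let $L\subseteq\R^{N_0}$ consist of the vectors $t\,(u_i(y)-u_i(x))_{i\in N_0}$ with $t>0$ and $x,y\in X$. As in Lemma \ref{lem:linear}, $L$ is a linear space. By the axiom, if $v\in L$ has $v_i>0$ for all $i\in N$, then $v_0>0$. In particular, all coordinates of $e=(u_i(x^*)-u_i(x_*))_{i\in N_0}\in L$ are positive. Considering $v+\varepsilon e$ and letting $\varepsilon\to0$, we obtain
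\begin{equation}
\label{eq:weak2}
v\in L\ \text{ and }\ v_i\geq0\ \text{ for all }i\in N\quad\Longrightarrow\quad v_0\geq0.
\end{equation}
Let $\pi$ be the orthogonal projection onto $L$, and choose $\alpha\in\R^n_+$ to minimize $\|\pi(-1,\alpha)\|^2$. A minimizer exists because $\pi(-1,\alpha)\cdot e=\sum_i\alpha_ie_i-e_0$ tends to infinity with $\|\alpha\|$. Put $v=\pi(-1,\alpha)$. The partial derivative of the objective in $\alpha_i$ is $2v_i$, so $v_i\geq0$ and $\alpha_iv_i=0$ for all $i\in N$. By \eqref{eq:weak2},
\[
\|v\|^2=v\cdot(-1,\alpha)=-v_0\leq0.
\]
Thus $(-1,\alpha)$ is orthogonal to $L$, which says that $u_0-\sum_i\alpha_iu_i$ is constant. Since $u_0$ is nonconstant, $\alpha\neq\mathbf{0}$.

\medskip\noindent\textit{Beliefs.}
This step is Kurata and Nakamura's separation argument with the hyperplane written out. Fix a selection, and let $r\in\conv\{p_1,\ldots,p_n\}$ and $q\in P_0$ minimize $\|r-q\|^2$. Put $b(s)=(r-q)\cdot(\delta_s-q)$. The first-order conditions in $q$ and $r$ give
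\[
p\cdot b\leq0\ \text{ for all }p\in P_0\qquad\text{and}\qquad p_i\cdot b\geq\|r-q\|^2\ \text{ for all }i\in N.
\]
Let $f$ be the midpoint of $x^*$ and $x_*$, and let $g(s)=f+\eta\,b(s)(x^*-x_*)$, with $\eta>0$ small enough that $g$ takes values in the segment between them. Then $f$ and $g$ have no taste disagreement, and $u_i\circ g-u_i\circ f=\eta e_ib$ for all $i\in N_0$. Hence $f\succsim_0g$. If $r\neq q$, then $f\not\succsim_ig$ for all $i\in N$, contrary to the axiom. So $r=q$.

\medskip\noindent\textit{Converse.}
Assume the stated conditions. Let $f$ and $g$ have no taste disagreement, with $f\not\succsim_i g$ for all $i\in N$, and put $d=U(g)-U(f)$. Choose a selection with $p_j\cdot d_j>0$ for all $j\in N$. Individual $j$ strictly prefers the outcome $\sum_sp_j(s)g(s)$ to $\sum_sp_j(s)f(s)$. Both lie in $\conv(f(S)\cup g(S))$, so every individual shares this ranking. Thus $p_j\cdot d_i>0$ for all $i,j\in N$. Some convex combination $q=\sum_j\gamma_jp_j$ lies in $P_0$, and $q\cdot d_0=\sum_{i,j}\alpha_i\gamma_j\,p_j\cdot d_i>0$. Hence $f\not\succsim_0g$. \qed

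%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\begin{thebibliography}{99}

\bibitem[Bewley(2002)]{bewley2002}
Bewley, T. F. 2002. ``Knightian Decision Theory. Part I.'' \textit{Decisions in Economics and Finance} 25: 79--110.

\bibitem[Billot et~al.(2000)]{billot2000}
Billot, A., A. Chateauneuf, I. Gilboa, and J.-M. Tallon. 2000. ``Sharing Beliefs: Between Agreeing and Disagreeing.'' \textit{Econometrica} 68: 685--694.

\bibitem[Brier(1950)]{brier1950}
Brier, G. W. 1950. ``Verification of Forecasts Expressed in Terms of Probability.'' \textit{Monthly Weather Review} 78: 1--3.

\bibitem[Chun and Shachter(2011)]{chun2011}
Chun, S., and R. D. Shachter. 2011. ``Strictly Proper Mechanisms with Cooperating Players.'' In \textit{Proceedings of the Conference on Uncertainty in Artificial Intelligence}.

\bibitem[Danan et~al.(2016)]{danan2016}
Danan, E., T. Gajdos, B. Hill, and J.-M. Tallon. 2016. ``Robust Social Decisions.'' \textit{American Economic Review} 106: 2407--2425.

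\bibitem[de~Finetti(1974)]{definetti1974}
de Finetti, B. 1974. \textit{Theory of Probability}, Vol. 1. Wiley.

\bibitem[De~Meyer and Mongin(1995)]{demeyer1995}
De Meyer, B., and P. Mongin. 1995. ``A Note on Affine Aggregation.'' \textit{Economics Letters} 47: 177--183.

\bibitem[French(1985)]{french1985}
French, S. 1985. ``Group Consensus Probability Distributions: A Critical Survey.'' In \textit{Bayesian Statistics 2}. North-Holland.

\bibitem[Harsanyi(1955)]{harsanyi1955}
Harsanyi, J. C. 1955. ``Cardinal Welfare, Individualistic Ethics, and Interpersonal Comparisons of Utility.'' \textit{Journal of Political Economy} 63: 309--321.

\bibitem[Hylland and Zeckhauser(1979)]{hylland1979}
Hylland, A., and R. Zeckhauser. 1979. ``The Impossibility of Bayesian Group Decision Making with Separate Aggregation of Beliefs and Values.'' \textit{Econometrica} 47: 1321--1336.

\bibitem[Klee(1955)]{klee1955}
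Klee, V. L. 1955. ``Separation Properties of Convex Cones.'' \textit{Proceedings of the American Mathematical Society} 6: 313--318.

\bibitem[Kurata and Nakamura(2025)]{kn2025}
Kurata, L., and K. Nakamura. 2025. ``Reservation of Judgment and Robust Collective Decisions.'' arXiv:2512.16240.

\bibitem[Kurata and Nakamura(2026)]{kn2026}
Kurata, L., and K. Nakamura. 2026. ``Agreement with Reservation of Judgment under Risk.'' arXiv:2601.01334.

\bibitem[Mongin(1995)]{mongin1995}
Mongin, P. 1995. ``Consistent Bayesian Aggregation.'' \textit{Journal of Economic Theory} 66: 313--351.

\bibitem[Mongin(2016)]{mongin2016}
Mongin, P. 2016. ``Spurious Unanimity and the Pareto Principle.'' \textit{Economics and Philosophy} 32: 511--532.

\bibitem[Nakamura(2025)]{nakamura2025}
Nakamura, K. 2025. ``When Is It (Im)possible to Respect All Individuals' Preferences under Uncertainty?'' arXiv:2508.12542.

\bibitem[Predd et~al.(2009)]{predd2009}
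Predd, J. B., R. Seiringer, E. H. Lieb, D. N. Osherson, H. V. Poor, and S. R. Kulkarni. 2009. ``Probabilistic Coherence and Proper Scoring Rules.'' \textit{IEEE Transactions on Information Theory} 55: 4786--4792.

\end{thebibliography}

\end{document}
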